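\documentclass[12pt]{article}

\usepackage{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\row}{\mathrm{row}}
\newcommand{\col}{\mathrm{col}}

\title{\bf An Optimal Switch Markov Chain for Sampling Binary Matrices and Graphs with Arbitrary Marginals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

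\maketitle

\begin{abstract}
The switch chain on $m \times n$ binary matrices with fixed row and column sums was recently shown to have worst-case relaxation time of order $m^2n^2$. We prove that a different choice of the switches brings this down to its square root. The chain that picks two rows or two columns at random, and performs one random switch between them, has relaxation time less than $mn/2$ for all marginals. Its analogue for simple graphs on $n$ vertices has relaxation time at most $n(n-1)/4$ for all degree sequences. No reversible chain based on single switches can improve these worst-case bounds by more than a factor four. The argument also gives a short proof of the Kannan-Tetali-Vempala conjecture for binary matrices. Finally, we show that $k$ parallel Curveball trades divide the relaxation time by $k$, up to an additive constant, for all marginals.
\end{abstract}

\section{Introduction}
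Binary matrices with prescribed row and column sums (marginals), and simple graphs with prescribed degrees, are standard null models in ecology, statistics and network science. They are usually sampled by a Markov chain that repeatedly modifies a given matrix or graph. The smallest possible modification is a \emph{switch}, which exchanges the two \emph{checkerboards}
$$
\begin{pmatrix} 1 & 0 \\ 0 & 1 \end{pmatrix} \qquad \text{and} \qquad \begin{pmatrix} 0 & 1 \\ 1 & 0 \end{pmatrix}
$$
in a $2 \times 2$ submatrix. Kannan, Tetali and Vempala \cite{KTV} conjectured that attempting switches at uniformly random positions gives a rapidly mixing chain. Fu, Qin and Wang \cite{FQW} proved this in 2026. They showed that the lazy version of this \emph{KTV-switch chain} has relaxation time at most $\binom m2\binom n2$, and that this bound is attained. A matrix has only $mn$ entries, so one may ask whether the bound is a limitation of switches as such, or of the way they are chosen. We show that it is the latter, and determine the best worst-case order that switches allow. We first describe the chains informally.

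Choose two rows, and call a column \emph{active} if it contains exactly one $1$ in these rows. Let $p$ be the number of active columns. One of the two rows, the \emph{poorer} one, has $q \leq p/2$ ones in the active columns. For example, in
$$
\begin{pmatrix}
1 & \mathbf 1 & \mathbf 0 & \mathbf 1 & \mathbf 0 & \mathbf 1 & 0\\
1 & \mathbf 0 & \mathbf 1 & \mathbf 0 & \mathbf 1 & \mathbf 0 & 0
\end{pmatrix}
$$
we have $p = 5$ and $q = 2$. The Curveball algorithm \cite{Verhelst,Strona} performs a \emph{trade}: it moves all $q$ ones of the poorer row to a uniformly random set of active columns, and gives the remaining active columns to the other row. A \emph{single-switch step} moves just one of them. It picks up one of the $q$ ones uniformly at random, puts it down in a uniformly random one of the $p-q+1$ vacant active columns, and adjusts the other row. If $q = 0$, nothing happens. In the example, each of the six available switches has probability $1/8$.

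The \emph{single-switch chain} tosses a fair coin to decide between rows and columns. It then performs a single-switch step on a uniformly random pair of rows, or of columns. Our main result bounds its relaxation time $\trel$ (see Section \ref{sec:definitions} for definitions). Throughout, we assume that the state space has at least two elements.

\begin{theorem}[Binary matrices]\label{thm:matrices}
For all row and column sums, the single-switch chain on $m \times n$ binary matrices only has non-negative eigenvalues, and
$$
\trel \ \leq \ \sqrt{\binom m2 \binom n2} \ < \ \frac{mn}{2}.
$$
\end{theorem}

For a simple graph, the chain chooses two vertices uniformly at random. The active vertices are the other vertices that are adjacent to exactly one of the two, and the step is the same as before.

\begin{theorem}[Simple graphs]\label{thm:graphs}
For every graphical degree sequence on $n$ vertices, the single-switch chain only has non-negative eigenvalues, and
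$$
\trel \ \leq \ \frac{n(n-1)}{4}.
$$
\end{theorem}

Both bounds are attained, the first when $m = n$. Moreover, there are marginals and degree sequences for which \emph{every} reversible chain that performs at most one switch per step has relaxation time at least $mn/8$ and $n(n-1)/16$, respectively (Proposition \ref{prop:lower}). For square matrices, Theorem \ref{thm:matrices} gives exactly the worst-case relaxation time $\binom n2$ of the Curveball chain \cite{FQW}. So in the worst case the advantage of the Curveball chain does not depend on performing many switches at once.

The same framework answers a question of Carstens and Kleer \cite{CK} on the \emph{$k$-Curveball chain}, which trades $k$ random disjoint pairs of rows in every step. They showed that its relaxation time $t_k$ satisfies $t_1/k \leq t_k \leq t_1$, and asked for marginals for which this can be improved.

\begin{theorem}[Parallel trades]\label{thm:parallel}
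For all row and column sums and all $1 \leq k \leq m/2$,
$$
\frac{t_1}{k} \ \leq \ t_k \ \leq \ \frac{t_1}{k} + 3.
$$
\end{theorem}

Three limitations should be stated. Our bounds count steps, and a single-switch step may take as long to carry out as a trade. Optimality refers to the relaxation time; the resulting mixing times, $O(m^2n^2)$ and $O(n^4)$, are not claimed to be optimal. Finally, we do not allow forbidden entries.

\subsection{Related work}
Before 2026, rapid mixing of switch chains was known only under conditions on the marginals; see \cite{Unified} for an overview. Sharp estimates are known in sparse settings \cite{TY,Robertson}. Carstens and Kleer \cite{CK} compared the switch and Curveball chains by decomposing the state space into Johnson graphs, and we use their decomposition throughout. The Rectangle Loop algorithm \cite{Wang} and the Snake algorithm \cite{Snake} were designed to reduce the number of rejected moves. Rapid mixing of the latter for all marginals was obtained by comparison with the KTV-switch chain.

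The proof of Fu, Qin and Wang \cite{FQW} expands the square of the Curveball generator, following Caputo \cite{Caputo}, and reduces the problem to an inequality for three rows. It gives mixing time $O(m^3n^3)$ for the KTV-switch chain. A preprint of OpenAI \cite{OpenAI} extends the method to simple graphs, and obtains relaxation time $O(n^6)$ and mixing time $O(n^8)$ for the switch chain. To our knowledge these are the best published bounds, valid for all marginals, for chains that change a bounded number of entries per step.

The paper \cite{OpenAI} is the closest to ours. Trades on disjoint pairs of vertices do not commute, and it is shown there that their interactions nevertheless have a non-negative sum. Our Lemma \ref{lem:interaction} sharpens the inequality in \cite[Section 5]{OpenAI}, and its proof uses the same coordinates. What is new is that the sum has a \emph{surplus}, which is at least $q$ on every Johnson graph $J(p,q)$. By duality, this surplus pays for moving one $1$ instead of $q$ of them. For matrices, it arises between row trades and column trades, and it makes the three-row inequality unnecessary: Theorem \ref{thm:matrices} uses no result of \cite{FQW,OpenAI}. Theorems \ref{thm:graphs} and \ref{thm:parallel} do use that inequality, which we state as Theorem \ref{thm:three}.

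\section{General framework}\label{sec:framework}
Let $\Omega$ be a finite set with the uniform distribution. For $f,g : \Omega \to \R$ we write $\ip fg = \E[fg]$ and $\|f\|^2 = \ip ff$. For symmetric matrices, $X \preceq Y$ means that $Y - X$ is positive semidefinite.

We want to bound the relaxation time of one chain, given in terms of matrices $L_a$, by studying the square of another generator $T$ that is easier to handle. The following statement is a finite-dimensional form of the duality argument of H\"ormander \cite{Hormander}, which also gives the variance inequality of Brascamp and Lieb \cite{BL}.

\begin{theorem}\label{thm:framework}
For every $a$ in a finite index set, let $T_a$, $K_a$ and $L_a$ be three commuting positive semidefinite matrices with $T_a^2 \preceq K_aL_a$. Suppose that the kernel of $T = \sum_a T_a$ consists of the constant functions, and that
$$
\sum_a K_a \ \preceq \ \alpha\, T^2
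$$
for some $\alpha > 0$. Then $\Var(f) \leq \alpha \sum_a \ip{f}{L_af}$ for all $f$ with mean zero.
\end{theorem}
\begin{proof}
As $T$ is symmetric and $f$ is orthogonal to its kernel, we can write $f = Tg$. The Cauchy-Schwarz inequality, in a common orthonormal eigenbasis of $T_a$, $K_a$ and $L_a$, gives
$$
\ip{f}{T_ag} \ \leq \ \ip{f}{L_af}^{1/2}\ip{g}{K_ag}^{1/2}.
$$
Summing over $a$, and using the Cauchy-Schwarz inequality again, we find
$$
\|f\|^4 = \ip{f}{Tg}^2 \ \leq \ \sum_a \ip{f}{L_af} \cdot \sum_a \ip{g}{K_ag} \ \leq \ \sum_a \ip{f}{L_af} \cdot \alpha \|Tg\|^2 .
$$
Since $Tg = f$, the result follows.
\end{proof}

In our applications every $L_a$ vanishes on constants, so that the conclusion holds for all $f$.

\subsection{Markov chain definitions}\label{sec:definitions}
All our chains have a symmetric transition matrix $P$, and hence the uniform distribution is stationary. If $1 = \lambda_0 \geq \lambda_1 \geq \dots \geq \lambda_{|\Omega|-1}$ are the eigenvalues of $P$, the \emph{relaxation time} is $\trel = (1-\lambda_*)^{-1}$, where $\lambda_* = \max\{\lambda_1,|\lambda_{|\Omega|-1}|\}$. We have
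\begin{equation}\label{eq:poincare}
\Var(f) \ \leq \ \trel \cdot \ip{f}{(I-P)f} \qquad \text{for all } f,
\end{equation}
and if $P \succeq 0$ then $\trel$ is the smallest constant with this property. From any initial state, the total variation distance to the uniform distribution is at most $\epsilon$ after
\begin{equation}\label{eq:mixing}
\left\lceil \trel \cdot \big(\ln|\Omega| + \ln(1/\epsilon)\big) \right\rceil
\end{equation}
steps \cite{LP}. The mixing times in the introduction follow from (\ref{eq:mixing}), because $|\Omega| \leq 2^{mn}$ for matrices and $|\Omega| \leq 2^{\binom n2}$ for graphs.

\subsection{Johnson graphs}\label{sec:johnson}
Let $1 \leq q \leq p/2$. The vertices of the Johnson graph $J(p,q)$ are the vectors $x \in \{0,1\}^p$ with $q$ ones. For a pair $b = \{k,l\}$ of coordinates, let $\tau_b$ be the matrix that exchanges them. The Laplacian of $J(p,q)$ is $\Delta = \sum_b (I - \tau_b)$.

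We use the following standard facts \cite{DS,Filmus}. The eigenspaces of $\Delta$ are $V_0,\dots,V_q$, and $V_d$ has eigenvalue $d(p+1-d)$. They are pairwise non-isomorphic, absolutely irreducible representations of the symmetric group. So a matrix that commutes with all permutations of the coordinates acts as a scalar on each $V_d$. A polynomial in $x$ of degree at most two is orthogonal to $V_d$ for $d \geq 3$. Finally, $x_1 - x_2 \in V_1$, and $(x_1-x_2)(x_3-x_4) \in V_2$ if $q \geq 2$.

For $b = \{k,l\}$, let $\chi_b = (x_k-x_l)^2$ be the indicator of $x_k \neq x_l$. Its mean $\theta = \E[\chi_b]$ does not depend on $b$. We define three symmetric matrices $h$, $L$ and $\Gamma$ by
\begin{equation}\label{eq:three_matrices}
h\phi = \phi - \E[\phi], \qquad L = \frac{\Delta}{q(p-q+1)}, \qquad
\ip{\phi}{\Gamma\phi} = \frac12 \ip{\phi}{\Delta\phi} - \frac1\theta\sum_b \ip{\chi_b}{h\phi}^2 .
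\end{equation}
Here $I - h$ is the transition matrix of a trade, and $I - L$ is that of a single-switch step. The matrix $\Gamma$ is the surplus mentioned in the introduction.

\begin{proposition}\label{prop:johnson}
The matrices $h$, $L$ and $\Gamma$ commute, and satisfy
$$
0 \preceq L \preceq h, \qquad \Gamma \succeq q\,h, \qquad \Gamma L \succeq h, \qquad (h + \Gamma)L \succeq 2h.
$$
\end{proposition}
\begin{proof}
All three matrices commute with permutations of the coordinates and vanish on $V_0$. On $V_d$, for $1 \leq d \leq q$, they act as scalars $1$, $\ell_d$ and $\gamma_d$, where
$$
\ell_d = \frac{d(p+1-d)}{q(p-q+1)}.
$$
The numerator is increasing in $d \leq q$, so $1/q \leq \ell_1 \leq \ell_d \leq 1$. It therefore suffices to show that $\gamma_d \geq q$ and $(1+\gamma_d)\ell_d \geq 2$.

\emph{Case 1: $d = 1$.} If $p = 2$, then $\chi_b$ is constant and $\gamma_1 = \ell_1 = 1$. Let $p \geq 3$ and $\phi = x_1 - x_2$, so that $\|\phi\|^2 = \theta$. By symmetry, $\ip{\chi_b}{\phi} = 0$ unless $b$ contains exactly one of $1$ and $2$. For each of these $2(p-2)$ pairs,
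$$
\E[\phi \mid \chi_b = 1] = \pm\left(\frac12 - \frac{q-1}{p-2}\right) = \pm\frac{p-2q}{2(p-2)}.
$$
Hence
$$
\gamma_1 = \frac p2 - \frac{(p-2q)^2}{2(p-2)} = q + \frac{(q-1)(p-2q)}{p-2} \ \geq \ q,
$$
and a direct calculation gives
$$
(1+\gamma_1)p - 2q(p-q+1) = \frac{2(q-1)(p-2q)}{p-2} \ \geq \ 0 .
$$

\emph{Case 2: $d \geq 2$.} Now $q \geq 2$ and $d(p+1-d) \geq 2(p-1)$. For $d \geq 3$, the last term in (\ref{eq:three_matrices}) vanishes on $V_d$. For $d = 2$, take $\phi = (x_1-x_2)(x_3-x_4)$. Then $\|\phi\|^2 = \E[\chi_{\{1,2\}}\chi_{\{3,4\}}] \leq \theta$. By symmetry, $\ip{\chi_b}{\phi} = 0$ unless $b$ meets both $\{1,2\}$ and $\{3,4\}$. For each of these four pairs, $\chi_b$ determines the sign of $\phi$ on the support of $\phi$, and so $\ip{\chi_b}{\phi} = \pm\|\phi\|^2/2$. The last term in (\ref{eq:three_matrices}) is then $\|\phi\|^4/\theta \leq \|\phi\|^2$ in absolute value.

It follows that $\gamma_d \geq p - 2 \geq q$ for all $d \geq 2$. Since $q$ and $p-q+1$ are both at most $p-1$, we also get
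$$
(1+\gamma_d)\ell_d \ \geq \ \frac{2(p-1)^2}{q(p-q+1)} \ \geq \ 2. \qedhere
$$
\end{proof}

\section{Binary matrices and the single-switch chain}\label{sec:matrices}
Let $\Omega$ be the set of $m \times n$ binary matrices with given marginals. By a theorem of Ryser \cite{Ryser}, any two of them are connected by a sequence of switches.

\begin{definition}[Neighborhood, \cite{Verhelst,CK}]
For a pair of rows $a$ and a matrix $A \in \Omega$, the \emph{$a$-neighborhood} $\mathcal N_a(A)$ is the set of matrices in $\Omega$ that agree with $A$ outside the rows in $a$. For a pair of columns it is defined in the same way.
\end{definition}

For fixed $a$, the $a$-neighborhoods partition $\Omega$. The active columns and the numbers $p$ and $q$ are constant on each of them. If $q \geq 1$, restricting the poorer row to the active columns identifies the neighborhood with $J(p,q)$. If $q = 0$, the neighborhood is a single matrix. We let $h_a$, $L_a$ and $\Gamma_a$ be the block diagonal matrices that act as $h$, $L$ and $\Gamma$ on every $a$-neighborhood with $q \geq 1$, and as zero on the others. In particular, $I - h_a$ is the conditional expectation given the $a$-neighborhood.

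We write $H_\row$, $L_\row$ and $\Gamma_\row$ for the sums of these matrices over all pairs of rows, and $H_\col$, $L_\col$ and $\Gamma_\col$ for the sums over all pairs of columns. The single-switch chain has transition matrix
\begin{equation}\label{eq:P}
P = I - \frac12\binom m2^{-1} L_\row - \frac12\binom n2^{-1} L_\col .
\end{equation}
It is an average of the matrices $I - L_a \succeq 0$, and so it only has non-negative eigenvalues.

Every switch belongs to one pair of rows and one pair of columns, and both pairs can perform it. We will see that this overlap makes row trades and column trades positively correlated. Fix a pair of rows $a$ and a pair of columns $b$. Let $C_{ab} \subseteq \Omega$ be the set of matrices with a checkerboard in $a \times b$. Let $\sigma_{ab}$ be the involution that switches this checkerboard, and fixes the matrices outside $C_{ab}$. For $g : \Omega \to \R$, define
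$$
s_{ab}(g) = \Big\|\frac{g - g\circ\sigma_{ab}}{2}\Big\|^2, \qquad
\beta_{ab}(g) = \E\Big[\mathbf 1_{C_{ab}} \cdot \E\big[h_ag \ \big| \ \mathcal N_a,\, C_{ab}\big]^2\Big].
$$
The inner expectation, at a matrix $A \in C_{ab}$, is the average of $h_ag$ over $\mathcal N_a(A) \cap C_{ab}$. We define $\beta_{ba}(g)$ in the same way, with $h_b$ and $\mathcal N_b$ in place of $h_a$ and $\mathcal N_a$.

\begin{lemma}\label{lem:interaction}
For every $g$, we have
$$
2\ip{h_ag}{h_bg} \ \geq \ 2s_{ab}(g) - \beta_{ab}(g) - \beta_{ba}(g).
$$
\end{lemma}
\begin{proof}
Let $a = \{i,j\}$ and $b = \{k,l\}$. Partition $\Omega$ into \emph{cells} by recording
\begin{itemize}
\item all entries that are neither in a row of $a$ nor in a column of $b$;
\item for every column outside $b$, its sum over the rows in $a$;
\item for every row outside $a$, its sum over the columns in $b$.
\end{itemize}
Each cell is a union of $a$-neighborhoods, and also of $b$-neighborhoods. So we may work in a single cell.

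\emph{Step 1: Coordinates.} Let $M$ be the $2 \times 2$ submatrix on $a \times b$. Its total sum $z$ is constant on the cell. Let $r$ be the sum of $M$ in row $i$, and $c$ its sum in column $k$. Among the columns outside $b$ that are active for $a$, let $U$ be the set of those with a $1$ in row $i$. Among the rows outside $a$ that are active for $b$, let $W$ be the set of those with a $1$ in column $k$. For suitable constants $u$ and $w$, the cell is in bijection with the set of all triples $(M,U,W)$ such that $M$ has total sum $z$ and
$$
|U| = u - r, \qquad |W| = w - c.
$$
The projection $E_a = I - h_a$ is the conditional expectation given $(c,W)$, and $E_b = I - h_b$ is the conditional expectation given $(r,U)$.

Let $\Pi_U$ average over $U$ with $(M,W)$ fixed, let $\Pi_W$ average over $W$ with $(M,U)$ fixed, and let $\Pi_\sigma g = (g + g\circ\sigma_{ab})/2$. These are three commuting orthogonal projections. They also commute with $E_a$ and $E_b$. Indeed, $\sigma_{ab}$ preserves $r$, $c$, $U$ and $W$, so that
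$$
\Pi_\sigma E_a = E_a\Pi_\sigma = E_a, \qquad \Pi_\sigma E_b = E_b\Pi_\sigma = E_b.
$$
Similarly $\Pi_UE_a = E_a\Pi_U = E_a$. For each fixed $r$, the triples form a product of the choices for $U$ and the choices for $(M,W)$. On this product, $\Pi_U$ averages over the first factor and $E_b$ over the second, so they commute. The argument for $\Pi_W$ is symmetric.

\emph{Step 2: Decomposition.} Write $g = g_0 + g_1 + g_2 + g_3$, where
$$
g_0 = (I - \Pi_\sigma)g, \quad g_1 = \Pi_\sigma(I - \Pi_U)g, \quad g_2 = \Pi_\sigma\Pi_U(I - \Pi_W)g, \quad g_3 = \Pi_\sigma\Pi_U\Pi_W g.
$$
By Step 1, these functions lie in four orthogonal subspaces that are invariant under $h_a$ and $h_b$. Hence
$$
\ip{h_ag}{h_bg} = \sum_{t=0}^3 \ip{h_ag_t}{h_bg_t}.
$$
We have $h_ag_0 = h_bg_0 = g_0$, so the term $t = 0$ equals $s_{ab}(g)$. As $h_ag_1 = g_1$, the term $t = 1$ equals $\ip{g_1}{h_bg_1} \geq 0$. As $h_bg_2 = g_2$, the term $t = 2$ is non-negative as well.

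\emph{Step 3: The last term.} Suppose that $z \neq 2$. Then every combination of a possible value of $r$ and a possible value of $c$ corresponds to exactly one matrix $M$. Thus $(r,U)$ and $(c,W)$ are independent. The projections $h_a$ and $h_b$ then commute, and the last term is non-negative.

Suppose that $z = 2$. There are three possibilities: $M$ is a checkerboard and $r = c = 1$; or $r = 1$ and $c \neq 1$; or $r \neq 1$ and $c = 1$. The pair $(r,c)$ determines $M$ up to $\sigma_{ab}$, so $g_3$ is a function of $(r,c)$. On an $a$-neighborhood with $c \neq 1$, both $r$ and $c$ are constant, and so $h_ag_3 = 0$ there. In the same way $h_bg_3 = 0$ wherever $r \neq 1$. The product of the two functions is therefore supported on $C_{ab}$, and
$$
2\ip{h_ag_3}{h_bg_3} \ \geq \ -\|\mathbf 1_{C_{ab}}\, h_ag_3\|^2 - \|\mathbf 1_{C_{ab}}\, h_bg_3\|^2 .
$$
Now $h_ag_3 = \Pi_W\Pi_\sigma\Pi_U h_ag$, and $\Pi_W$ commutes with multiplication by $\mathbf 1_{C_{ab}}$. Hence
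$$
\|\mathbf 1_{C_{ab}}\, h_ag_3\|^2 \ \leq \ \|\mathbf 1_{C_{ab}}\, \Pi_\sigma\Pi_U h_ag\|^2 = \beta_{ab}(g),
$$
because on $C_{ab}$ the projection $\Pi_\sigma\Pi_U$ averages over $\mathcal N_a \cap C_{ab}$. By symmetry, the other term is at most $\beta_{ba}(g)$.
\end{proof}

\begin{theorem}\label{thm:anticommutator}
For all marginals,
$$
H_\row H_\col + H_\col H_\row \ \succeq \ \Gamma_\row + \Gamma_\col .
$$
\end{theorem}
\begin{proof}
Fix a pair of rows $a$ and an $a$-neighborhood. If both columns of $b$ are active, then on this neighborhood $\sigma_{ab}$ acts as $\tau_b$ and $\mathbf 1_{C_{ab}} = \chi_b$. The contributions of the neighborhood to $s_{ab}(g)$ and $\beta_{ab}(g)$ are then its probability times
$$
\tfrac12\ip{g}{(I-\tau_b)g} \qquad \text{and} \qquad \theta^{-1}\ip{\chi_b}{hg}^2,
$$
where the inner products are taken in $J(p,q)$. If a column of $b$ is not active, both contributions are zero. Comparing with (\ref{eq:three_matrices}), we find
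\begin{equation}\label{eq:surplus}
\sum_b \big(s_{ab}(g) - \beta_{ab}(g)\big) = \ip{g}{\Gamma_ag}.
\end{equation}
The same identity holds with rows and columns interchanged. Now sum Lemma \ref{lem:interaction} over all $a$ and $b$, and assign one of the two copies of $s_{ab}(g)$ to $a$ and the other to $b$.
\end{proof}

\begin{remark}
On each neighborhood, the error term of \cite[Section 5]{OpenAI} is $\ip{\chi_b}{hg}^2/(\theta(1-\theta))$, where ours is $\ip{\chi_b}{hg}^2/\theta$. The difference matters. With the larger term, the surplus would be zero on $J(p,1)$ for every $p \geq 3$.
\end{remark}

\subsection{Relaxation time}
We can now bound the variance by the geometric mean of the row and column Dirichlet forms.

\begin{theorem}\label{thm:product}
For all marginals and all $f : \Omega \to \R$,
$$
\Var(f)^2 \ \leq \ \ip{f}{L_\row f}\cdot\ip{f}{L_\col f}.
$$
\end{theorem}
\begin{proof}
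Let $t > 0$ and $T = tH_\row + t^{-1}H_\col$. A function in the kernel of $T$ is invariant under all switches, and hence constant. Since $(tH_\row - t^{-1}H_\col)^2 \succeq 0$, Theorem \ref{thm:anticommutator} gives
$$
T^2 \ \succeq \ 2(H_\row H_\col + H_\col H_\row) \ \succeq \ 2(\Gamma_\row + \Gamma_\col).
$$
We apply Theorem \ref{thm:framework} with $\alpha = 1/2$. For a pair of rows $a$ we use the three matrices $th_a$, $\Gamma_a$ and $t^2L_a$. For a pair of columns $b$ we use $t^{-1}h_b$, $\Gamma_b$ and $t^{-2}L_b$. The condition on each triple is the inequality $\Gamma L \succeq h$ of Proposition \ref{prop:johnson}. We obtain
$$
\Var(f) \ \leq \ \tfrac12\big(t^2\ip{f}{L_\row f} + t^{-2}\ip{f}{L_\col f}\big),
$$
and the result follows by taking the infimum over $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:matrices}]
By (\ref{eq:P}), the inequality of arithmetic and geometric means, and Theorem \ref{thm:product},
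$$
\ip{f}{(I-P)f} \ \geq \ \left(\frac{\ip{f}{L_\row f}\,\ip{f}{L_\col f}}{\binom m2\binom n2}\right)^{1/2} \ \geq \ \frac{\Var(f)}{\sqrt{\binom m2\binom n2}}.
$$
As $P \succeq 0$, this bounds the relaxation time.
\end{proof}

\subsection{KTV-switch chain}
Theorem \ref{thm:product} contains the sharp form of the Kannan-Tetali-Vempala conjecture that was proved in \cite{FQW}. Let $\Lambda$ be the Laplacian of the graph on $\Omega$ whose edges are the switches. The KTV-switch chain has transition matrix $I - \binom m2^{-1}\binom n2^{-1}\Lambda$.

\begin{corollary}[Fu, Qin and Wang \cite{FQW}]
The spectral gap of the KTV-switch chain is at least $2\binom m2^{-1}\binom n2^{-1}$.
\end{corollary}
\begin{proof}
Every switch belongs to exactly one pair of rows, and has weight $1/(q(p-q+1)) \leq 1/2$ in $L_\row$. So $L_\row \preceq \Lambda/2$, and likewise $L_\col \preceq \Lambda/2$. Theorem \ref{thm:product} gives $\ip{f}{\Lambda f} \geq 2\Var(f)$.
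\end{proof}

\subsection{Optimality}
For the marginals $(1,1,0,\dots,0)$ on both sides, $\Omega$ consists of two matrices. Theorem \ref{thm:product} then holds with equality, and so does the first inequality of Theorem \ref{thm:matrices} if $m = n$. The next statement shows that other ways of choosing the moves cannot do much better. We state it for graphs as well, in which case the \emph{entries} are the $\binom n2$ edge indicators.

\begin{proposition}\label{prop:lower}
Let $P$ be a symmetric transition matrix on $\Omega$ that changes at most $\kappa$ entries per step, and let $v$ be the sum of the variances of all entries. Then $\trel \geq 2v/\kappa$. In particular, a chain that performs at most one switch per step has
\begin{itemize}
\item $\trel \geq mn/8$ for matrices with all row sums $n/2$ and all column sums $m/2$;
\item $\trel \geq n(n-1)/16$ for $(n-1)/2$-regular graphs, where $n \equiv 1 \pmod 4$.
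\end{itemize}
\end{proposition}
\begin{proof}
Apply (\ref{eq:poincare}) to each entry $f$, and sum. The left-hand sides add up to $v$. The quantity $\ip{f}{(I-P)f}$ is half the probability that the entry changes in one step from stationarity, so these quantities add up to at most $\kappa/2$. In the two examples $\kappa = 4$, and by symmetry every entry has variance $1/4$.
\end{proof}

\begin{remark}
It is essential to use both rows and columns. Take row sums $(n/2,n/2,0,\dots,0)$ and all column sums equal to one. The chain that only performs single-switch steps on pairs of rows then has relaxation time $\binom m2 (n+2)/4$.
\end{remark}

\section{Simple graphs}\label{sec:graphs}
Let $\Omega$ be the set of simple graphs on $n$ labeled vertices with given degrees. Any two of them are connected by switches \cite{Hakimi}. For a pair of vertices $a = \{i,j\}$, the $a$-neighborhood of a graph is obtained by reassigning the active vertices between $i$ and $j$, in any way that preserves the degrees. The pair $ij$ itself is left unchanged. This is the undirected trade of \cite{CBS}. A neighborhood is again a Johnson graph or a single graph, and we define $h_a$, $L_a$ and $\Gamma_a$ as before. The single-switch chain has transition matrix
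$$
P = I - \binom n2^{-1}\sum_a L_a \ \succeq \ 0.
$$

Disjoint pairs of vertices will play the role of a pair of rows and a pair of columns. For pairs that intersect, we use the following known result.

\begin{theorem}[{\cite[Theorem 5.1]{FQW}, \cite[Section 4]{OpenAI}}]\label{thm:three}
Let $X$ be a set of three rows, in the case of binary matrices, or of three vertices, in the case of simple graphs. Then $H_X = \sum_{a \subset X} h_a$ satisfies $H_X^2 \succeq H_X$.
\end{theorem}

Let $H = \sum_a h_a$, where $a$ ranges over all pairs of vertices, or over all pairs of rows. Two distinct intersecting pairs lie in exactly one triple $X$, and $h_a^2 = h_a$. So Theorem \ref{thm:three} gives, as in \cite{FQW,OpenAI},
\begin{equation}\label{eq:square}
H^2 \ = \ H + \sum_X (H_X^2 - H_X) + \sum_{a \cap b = \emptyset} h_ah_b \ \succeq \ H + \sum_{a \cap b = \emptyset} h_ah_b,
\end{equation}
where the sums over $a \cap b = \emptyset$ run over ordered pairs $(a,b)$.

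\begin{proof}[Proof of Theorem \ref{thm:graphs}]
Let $a = \{i,j\}$ and $b = \{k,l\}$ be disjoint, and let $M$ be the $2 \times 2$ matrix of the edges between $a$ and $b$. Define $C_{ab}$, $\sigma_{ab}$, $s_{ab}$ and $\beta_{ab}$ as in Section \ref{sec:matrices}. We claim that Lemma \ref{lem:interaction} still holds.

This time a cell records the graph induced on the vertices outside $a \cup b$, and whether $ij$ and $kl$ are edges. For each outside vertex it also records the number of its neighbors in $a$, and the number of its neighbors in $b$. Let $U$ be the set of outside vertices that are active for $a$ and adjacent to $i$. Let $W$ be the set of outside vertices that are active for $b$ and adjacent to $k$. The sets $U$ and $W$ describe disjoint sets of potential edges, so they do not constrain each other. The cell, and the projections $E_a$ and $E_b$, therefore have exactly the description of Step 1. The rest of the proof of the lemma only uses that description.

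Identity (\ref{eq:surplus}) also holds, with the sum running over the pairs $b$ disjoint from $a$. Since $s_{ab} = s_{ba}$, we get
$$
\sum_{a \cap b = \emptyset} \ip{h_ag}{h_bg} \ \geq \ \sum_a \ \sum_{b \,:\, a \cap b = \emptyset}\big(s_{ab}(g) - \beta_{ab}(g)\big) \ = \ \sum_a \ip{g}{\Gamma_ag}.
$$
Together with (\ref{eq:square}), this shows that $H^2 \succeq \sum_a (h_a + \Gamma_a)$. The kernel of $H$ consists of the constants, because every switch is a trade. We apply Theorem \ref{thm:framework} with $\alpha = 1$ and the three matrices $h_a$, $h_a + \Gamma_a$ and $L_a/2$. The condition on each triple is the last inequality of Proposition \ref{prop:johnson}. Hence
$$
\Var(f) \ \leq \ \frac12\sum_a \ip{f}{L_af} \ = \ \frac{n(n-1)}{4}\,\ip{f}{(I-P)f}. \qedhere
$$
\end{proof}

The degree sequence $(2,2,1,1,0,\dots,0)$ has two realizations, and exactly two pairs of vertices can switch between them. Its relaxation time is $n(n-1)/4$, so the constant in Theorem \ref{thm:graphs} cannot be improved.

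\section{Parallelism in the Curveball chain}\label{sec:parallel}
We return to binary matrices, and now write $H = H_\row$. Let $S$ be a uniformly random set of $k$ disjoint pairs of rows. The projections $h_a$ with $a \in S$ commute, as they act on different rows. The transition matrix of the $k$-Curveball chain is
$$
P_k = \E_S \prod_{a \in S}(I - h_a) \ \succeq \ 0.
$$
For $k = 1$ this is the Curveball chain, and for $k = \lfloor m/2 \rfloor$ it is the Global Curveball chain of \cite{CBS}.

\begin{proof}[Proof of Theorem \ref{thm:parallel}]
Let $N_S = \sum_{a \in S} h_a$ and $Q_S = I - \prod_{a \in S}(I - h_a)$. The eigenvalues of $N_S$ are non-negative integers, and $Q_S$ is the orthogonal projection onto its range. Put
$$
T = \E_S N_S = \rho H, \qquad \text{where } \rho = k\binom m2^{-1}.
$$
Since $T = k(I - P_1)$, its smallest positive eigenvalue is $k/t_1$. From $Q_S \preceq N_S$ we get $I - P_k \preceq T$, which gives the lower bound of \cite{CK}.

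For the upper bound we may assume that $k \geq 2$, so that $m \geq 4$. Two given disjoint pairs both belong to $S$ with probability
$$
\rho' = \frac{k(k-1)}{\binom m2\binom{m-2}{2}} = \rho^2 \cdot \frac{k-1}{k}\cdot\frac{m(m-1)}{(m-2)(m-3)} \ \leq \ \rho^2\cdot\frac{m-1}{m-3} \ \leq \ 3\rho^2,
$$
where we used $k \leq m/2$. By (\ref{eq:square}),
$$
\E_S N_S^2 \ = \ \rho H + \rho'\sum_{a \cap b = \emptyset}h_ah_b \ \preceq \ \rho H + \rho' H^2 \ \preceq \ T + 3T^2 \ \preceq \ \Big(\frac{t_1}{k} + 3\Big)T^2.
$$
We apply Theorem \ref{thm:framework}, indexed by the sets $S$, with the three matrices $N_S$, $N_S^2$ and $Q_S$, each multiplied by the probability of $S$. The condition on each triple holds because $N_S^2Q_S = N_S^2$. Since $\E_S Q_S = I - P_k$, we obtain
$$
\Var(f) \ \leq \ \Big(\frac{t_1}{k} + 3\Big)\ip{f}{(I-P_k)f}. \qedhere
$$
\end{proof}

In particular, $t_k = t_1$ is impossible for $k \geq 2$ as soon as $t_1 > 6$.\footnote{In the four-row example that is given in \cite{CK} for equality, a direct calculation shows that $t_1 = 6$ and $t_2 = 3$.} Combined with the bound $t_1 \leq \binom m2$ of \cite{FQW}, the theorem shows that the Global Curveball chain has relaxation time at most $m + 3$ for all marginals.

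\section{Conclusion}
We have determined, up to a factor four, the best worst-case relaxation time that a reversible chain based on single switches can achieve, both for binary matrices and for simple graphs. The main question that we leave open is whether the single-switch chain on graphs also has \emph{mixing} time $n^2(\log n)^{O(1)}$ for all degree sequences. Our argument relies on orthogonal decompositions, and does not give an entropy inequality. For sparse degree sequences, the lower bound of Proposition \ref{prop:lower} is at most of the order of the number of edges, and a non-uniform choice of the pairs may come closer to it. For directed graphs, the forbidden diagonal creates interactions between rows and columns that Lemma \ref{lem:interaction} does not cover.

\end{document}
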